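\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bmo}{\operatorname{bmo}}
\newcommand{\BMO}{\operatorname{BMO}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Curved commutators in several parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the $L^p$ boundedness of commutators of multiple Hilbert transforms along polynomial surfaces, in every dimension and for any number of parameters. Whenever the transform itself is bounded on $L^2$, the norm of the commutator is comparable to a little $\BMO$ norm adapted to the surface, and this hypothesis cannot be weakened. Earlier results on curved commutators concern one parameter. The upper bound rests on weighted inequalities for these transforms, which we also prove.
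\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutators $[b,T]f=bTf-T(bf)$ with the Riesz transforms are bounded on $L^p$ exactly when $b\in\BMO$. See \cite{Hy} for general Calder\'on--Zygmund operators. We prove a theorem of this type for singular integrals that are both curved and multi-parameter.

These two features have so far been studied separately. For the Hilbert transform along a monomial curve, Bongers, Guo, Li and Wick \cite{BGLW} derived the commutator upper bound from the sparse bounds of Cladek and Ou \cite{ClOu}. The lower bound was obtained by Oikari \cite{Oi} for the parabola, by Li, Martikainen and Oikari \cite{LMO} for all monomial curves in the plane, and by Li and Zeng \cite{LZ} in all dimensions. In several parameters the model result is that of Ferguson and Sadosky \cite{FS}: the commutator of the double Hilbert transform characterizes little $\BMO$. There are analogues for Zygmund dilations \cite{DLOPW,ALM,LM}, which build on the weighted theory of Fefferman and Pipher \cite{FP}, and for flag singular integrals \cite{FLM}. None of these multi-parameter results allows a kernel carried by a curved surface.

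Let $P\colon\R^N\to\R^{n-N}$ be a polynomial map with $P(0)=0$, and write its graph as
\[
\Gamma(t)=(t,P(t))=\sum_{\alpha\in\Lambda}t^\alpha v_\alpha,\qquad v_\alpha\in\R^n\setminus\{0\}.
\]
The finite set of multi-indices $\Lambda$ contains the unit vectors $e_1,\dots,e_N$. We assume that the $v_\alpha$ span $\R^n$, since otherwise everything takes place on the translates of their span. The multiple Hilbert transform along $\Gamma$ is
\[
H_\Gamma f(x):=\mathrm{p.v.}\int_{\R^N}f(x-\Gamma(t))\prod_{i=1}^N\omega(t_i)\frac{\ud t_i}{t_i}.
\]
We treat two cases at once. In the \emph{global} case $\omega=1$, and we put $D:=\R^N$. In the \emph{local} case $\omega\in C_c^\infty(\R)$ is even and equal to $1$ near the origin, and we put $D:=(-\infty,0]^N$. For $k\in\R^N$ let
\[
B_k:=\Big\{\sum_{\alpha\in\Lambda}y_\alpha e^{k\cdot\alpha}v_\alpha:\ \sum_{\alpha}y_\alpha^2\le1\Big\}.
\]
This ellipsoid is comparable to the symmetric convex hull of the piece $\{\Gamma(t):|t_i|\le e^{k_i}\}$ of the surface. With $\langle b\rangle_B:=|B|^{-1}\int_Bb$, define
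\[
\|b\|_{\bmo_\Gamma}:=\sup_{k\in D,\ x\in\R^n}\big\langle|b-\langle b\rangle_{x+B_k}|\big\rangle_{x+B_k}.
\]
For $\Gamma(t)=(t,t^2)$ this is parabolic $\BMO$, and for $\Gamma(t)=(t_1,t_2)$ it is little $\BMO$. For $\Gamma(t)=(t_1,t_2,t_1^2t_2)$ it measures oscillation on boxes with sides $r_1,r_2,r_1^2r_2$.

\begin{thm}\label{thm:main}
Let $H_\Gamma$ be the global or the local transform, and let $1<p<\infty$.
\begin{enumerate}
\item For every $b\in L^1_{\mathrm{loc}}(\R^n;\C)$ we have $\|b\|_{\bmo_\Gamma}\lesssim\|[b,H_\Gamma]\|_{L^p\to L^p}$.
\item If $H_\Gamma$ is bounded on $L^2$, then for every $b\in L^1_{\mathrm{loc}}(\R^n;\C)$
\[
\|[b,H_\Gamma]\|_{L^p\to L^p}\sim\|b\|_{\bmo_\Gamma}.
\]
\item If $H_\Gamma$ is not bounded on $L^2$, then $[b,H_\Gamma]$ is unbounded on $L^p$ for some $b\in L^\infty$.
\end{enumerate}
\end{thm}

Thus the Coifman--Rochberg--Weiss theorem holds for $H_\Gamma$ if and only if $H_\Gamma$ is bounded on $L^2$. The main point is the upper bound in (2). It follows from our second result.

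\begin{thm}\label{thm:weight}
Suppose that $H_\Gamma$ is bounded on $L^2$, and let $1<p<\infty$. There is $\theta>0$ such that for all real $b$ with $\|b\|_{\bmo_\Gamma}\le\theta$ and all $f\in C_c^\infty(\R^n)$,
\[
\int|H_\Gamma f|^pe^b\lesssim\int|f|^pe^b.
\]
\end{thm}

For $N=1$ the transform is always bounded \cite{St}. For $N\ge2$ boundedness is a delicate question. It fails for $P=t_1t_2$, and it holds for scalar $P$ if every exponent has at most one odd entry (Ricci and Stein \cite{RS}). For scalar $P(t_1,t_2)$ vanishing to second order at $0$, Carbery, Wainger and Wright \cite{CWW} showed that the transform truncated to $|t_i|\le1$ is bounded exactly when every vertex of the Newton diagram has an even coordinate. Our local transform, with $\omega$ supported in $[-1,1]$, is an average of modulations of theirs, so Theorem \ref{thm:main}(2) applies to all these surfaces. See \cite{Pa} for the global problem, \cite{CWW2,Kim} for more parameters, and \cite{SS} for variable surfaces. Our proof uses none of these criteria. To our knowledge, both theorems are new for curved surfaces with $N\ge2$, already for $P=t_1^2t_2$. We do not treat the non-integer exponents allowed in \cite{LMO,LZ}.

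There are two obstacles to the upper bound. First, the one-parameter proof goes through sparse domination, which fails even for the strong maximal function \cite{BCOR}, and the sets $B_k$ have in general no product or flag structure. We replace it with an iterated heat flow. The flow runs along monotone paths of scales which are chosen by linear programming and depend on the frequencies found so far. The energy estimate along each path is a Bellman function argument in the spirit of Petermichl and Volberg \cite{PV}. Second, $L^2$ boundedness says only that the multiplier is bounded, and this may be due to cancellation between many scales. We show that the multiplier is polynomial in the logarithms of the frequencies, up to exponentially small errors. Boundedness forces these polynomials to be constant, and this yields the regularity that weighted estimates require.

The lower bound is short. As in \cite{Oi,LMO,LZ}, we take several steps along the surface. We then use Janson's idea \cite{Ja} of dividing by the kernel, which makes the resulting constants uniform over all $k\in D$.

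\section{Preliminaries}

\subsection*{Notation}
We write $H=H_\Gamma$, $\|b\|=\|b\|_{\bmo_\Gamma}$ and $d=\max_{\alpha\in\Lambda}|\alpha|$. Constants may depend on $\Gamma$, $\omega$, the Lebesgue exponents and fixed auxiliary functions. The letters $c$ and $C$ denote small and large positive constants. Inequalities, maxima and minima of vectors are coordinatewise, and $\one=(1,\dots,1)$. The operator with Fourier multiplier $M$ is denoted by $T[M]$.

Define $A\colon\R^N\to\R^\Lambda$ by $(Ak)_\alpha=k\cdot\alpha$. For $l\in\R^\Lambda$ put
\[
u_l(\xi):=(e^{l_\alpha}v_\alpha\cdot\xi)_{\alpha\in\Lambda},\qquad
\Sigma_l:=\sum_\alpha e^{2l_\alpha}v_\alpha v_\alpha^T,\qquad
E_l:=\Sigma_l^{1/2}B(0,1).
\]
Then $|u_l(\xi)|=|\Sigma_l^{1/2}\xi|$, the ellipsoid $E_l$ increases with $l$, and $B_k=E_{Ak}$. Let $G_l:=T[e^{-|u_l|^2/2}]$ be convolution with the Gaussian of covariance $\Sigma_l$.

We call $l$ \emph{admissible} if it is the maximum of finitely many vectors $Ak$ with $k\in D$. Equivalently, for each $\beta\in\Lambda$ there is $k^\beta\in D$ with $Ak^\beta\le l$ and $k^\beta\cdot\beta=l_\beta$. For $I\subset\Lambda$ we call $l$ \emph{$I$-saturated} if
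\[
k\in D\ \text{ and }\ k\cdot\alpha\le l_\alpha\ \text{ for all }\alpha\in I\qquad\Longrightarrow\qquad Ak\le l.
\]
Every $l$ is $\Lambda$-saturated.

\begin{lem}\label{lem:sat}
The $I$-saturated vectors form a finite union of rational polyhedral cones. If $l$ is $I$-saturated, $k\in D$ and $y=Ak-l$, then
$\max_{\beta\in\Lambda}y_\beta\le C\max(\{0\}\cup\{y_\alpha:\alpha\in I\})$.
\end{lem}
\begin{proof}
For $\beta\in\Lambda$ consider the set of $a\in[0,\infty)^I$ such that $k\cdot\beta\le\sum_{\alpha\in I}a_\alpha\,k\cdot\alpha$ for all $k\in D$. It is a rational polyhedron independent of $l$. By linear programming duality, $l$ is $I$-saturated if and only if, for each $\beta$, this polyhedron has a vertex $a$ with $\sum_{\alpha\in I}a_\alpha l_\alpha\le l_\beta$. There are finitely many vertices, and for such a vertex $y_\beta\le\sum_{\alpha\in I}a_\alpha y_\alpha$.
\end{proof}

\subsection*{The multiplier}
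For fixed $a\in C_c^\infty(\R^N)$ we have the finite type estimate \cite[Chapter VIII]{St}
\begin{equation}\label{eq:vdc}
\Big|\int e^{-i\sum_\alpha\zeta_\alpha t^\alpha}a(t)\ud t\Big|\lesssim(1+|\zeta|)^{-1/d},\qquad\zeta\in\R^\Lambda.
\end{equation}
Let $\omega_0=\omega$ in the local case, and let $\omega_0$ be any cutoff of the same kind in the global case. Put $\kappa(s)=-s\omega_0'(s)$, so that $\partial_r[\omega_0(e^{-r}s)]=\kappa(e^{-r}s)$, and
\[
\Phi(\zeta):=\int e^{-i\sum_\alpha\zeta_\alpha t^\alpha}\prod_{i=1}^N\kappa(t_i)\frac{\ud t_i}{t_i}.
\]
Since $\kappa$ is even, $\Phi(\zeta)=0$ when the phase does not depend on some $t_i$. Hence
\begin{equation}\label{eq:Phi}
|\Phi(\zeta)|\lesssim(1+|\zeta|)^{-1/d},\qquad|\nabla\Phi|\lesssim1,\qquad|\Phi(\zeta)|\lesssim\sum_{\alpha:\,\alpha_i>0}|\zeta_\alpha|\quad(1\le i\le N).
\end{equation}
Let $D_R:=D\cap[-R,R]^N$. The multipliers $\int_{D_R}\Phi(u_{Ak}(\xi))\ud k$ belong to smooth truncations of $H$, which converge to $H$ pointwise on Schwartz functions as $R\to\infty$.

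\begin{lem}\label{lem:decay}
Let $\chi$ be a Schwartz function on $\R^\Lambda$ that vanishes whenever $u_\alpha=0$ for some $\alpha\in I$, and put
\[
\Psi(y,u):=\Phi\big((e^{y_\alpha}u_\alpha)_\alpha\big)\chi(u).
\]
Let $l$ be $I$-saturated, $k\in D$ and $y=Ak-l$. Then, uniformly in $u$,
\begin{align}
|\Psi(y,u)|&\lesssim\min(1,e^{-c\max_\beta y_\beta}),\label{eq:dec1}\\
|\Psi(y,u)|&\lesssim e^{-c|k|_\infty}\qquad\text{if }|k|_\infty\ge8d|l|_1.\label{eq:dec2}
\end{align}
\end{lem}
\begin{proof}
For $\alpha\in I$ we have $|\chi(u)|\lesssim|u_\alpha|^{1/d}$, and so $|\Psi(y,u)|\lesssim e^{-y_\alpha/d}$. Now Lemma \ref{lem:sat} gives \eqref{eq:dec1}.

Let $h=|k|_\infty\ge8d|l|_1$. If $k_i\ge h/(4d)$ for some $i$, then $y_{e_i}\ge h/(8d)$ and \eqref{eq:dec1} applies. Otherwise $k_i=-h$ for some $i$, and $y_\alpha\le-h+h/4+h/8$ whenever $\alpha_i>0$. The last bound in \eqref{eq:Phi} then gives \eqref{eq:dec2}.
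\end{proof}

Suppose that $v_\alpha\cdot\xi\ne0$ for all $\alpha$. Apply the lemma with $I=\Lambda$, $l_\alpha=-\log|v_\alpha\cdot\xi|$ and $\chi=1$ on $\{\pm1\}^\Lambda$. We get
\[
\int_D|\Phi(u_{Ak}(\xi))|\ud k\lesssim\Big(1+\sum_\alpha\big|\log|v_\alpha\cdot\xi|\big|\Big)^N.
\]
By dominated convergence, $H=T[m]$ on Schwartz functions, where
\[
m(\xi):=\int_D\Phi(u_{Ak}(\xi))\ud k.
\]
In particular $H$ and its transpose $H^t$ map Schwartz functions to bounded functions. So for any $b\in L^1_{\mathrm{loc}}$ we may define $\|[b,H]\|_{L^p\to L^p}\in[0,\infty]$ as the best constant $\mathcal N$ in
\begin{equation}\label{eq:form}
\Big|\int b\,(gHf-fH^tg)\Big|\le\mathcal N\|f\|_p\|g\|_{p'},\qquad f,g\in C_c^\infty.
\end{equation}

For $I,\chi,l$ as in Lemma \ref{lem:decay} we write
\begin{equation}\label{eq:Ml}
M_l(\xi):=m(\xi)\chi(u_l(\xi))=\int_D\Psi(Ak-l,u_l(\xi))\ud k.
\end{equation}
By \eqref{eq:dec2} the integral defines a continuous function on all of $\R^n$. Restricting it to $D_R$, with $R\ge8d|l|_1$, produces an error $O(e^{-cR})$.

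\subsection*{Oscillation on admissible ellipsoids}
We use the usual chaining facts. Suppose that the mean oscillation of $b$ is at most $1$ on all translates of a centred ellipsoid $E$, and let $\lambda\ge1$. Then the averages over $x+E$ and $x'+E$ differ by $O(\lambda)$ when $x-x'\in\lambda E$, and the mean oscillation on translates of $\lambda E$ is $O(\lambda)$.

For $s\ge0$ we have $e^sB_k\subset B_{k+s\one}\subset e^{ds}B_k$. So for fixed $k$ the sets $x+B_{k+s\one}$, $s\in\R$, are the balls of a space of homogeneous type, with constants independent of $k$. If $k\in D$, chaining bounds the oscillation of $b$ by $C\|b\|$ on all these balls with $s\le C$. The John--Nirenberg inequality in such spaces \cite{CW} gives, for $\|b\|=1$,
\begin{equation}\label{eq:JN}
\big\langle\exp(c|b-\langle b\rangle_{x+B_k}|)\big\rangle_{x+B_k}\lesssim1,\qquad k\in D.
\end{equation}

\begin{lem}\label{lem:bmo}
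Let $b$ be bounded, real and non-constant, and let $l$ be admissible. Then
\begin{equation}\label{eq:exp}
G_l\Big(\exp\frac{c|b-G_lb(x)|}{\|b\|}\Big)(x)\lesssim1.
\end{equation}
For integers $j\ge0$ let $S_j:=e^jE_l$ in the global case and $S_j:=e^jE_l\cap E_0$ in the local case. Then
\begin{equation}\label{eq:slow}
|G_lb(x+y)-G_lb(x)|\lesssim(1+j)\|b\|,\qquad y\in S_j.
\end{equation}
\end{lem}
\begin{proof}
Normalize $\|b\|=1$. For independent centred Gaussian vectors $Y,Y'$ with covariance $\Sigma$, consider the estimate
\begin{equation}\label{eq:two}
\sup_x\mathbb E\exp(c|b(x+Y)-b(x+Y')|)\lesssim1.
\end{equation}
It holds for $\Sigma=\Sigma_{Ak}$, $k\in D$. Indeed, cover $\R^n$ by boundedly overlapping translates of $B_k$, apply \eqref{eq:JN} on each, and use that the averages grow at most linearly.

Next let $\Sigma=\sum_\beta\Sigma_{Ak^\beta}$, with $k^\beta$ from the definition of admissibility. Then $Y$ and $Y'$ are sums of $|\Lambda|$ independent vectors of the previous kind. Exchanging the summands one at a time and using H\"older's inequality gives \eqref{eq:two} with a smaller $c$. Finally $\Sigma_l\le\Sigma\le|\Lambda|\Sigma_l$, so the Gaussian density for $\Sigma_l$ is at most $|\Lambda|^{n/2}$ times that for $\Sigma$. Thus \eqref{eq:two} holds for $\Sigma_l$, and Jensen's inequality in $Y'$ gives \eqref{eq:exp}.

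Suppose that $l'\le l''\le l'+d\one$ are admissible and $y\in CE_{l'}$. The Gaussian densities defining $G_{l'}b(x)$ and $G_{l''}b(x+y)$ are both $\gtrsim|E_{l'}|^{-1}$ on $x+E_{l'}$. By \eqref{eq:exp}, both numbers are within $O(1)$ of $\langle b\rangle_{x+E_{l'}}$. Hence
\begin{equation}\label{eq:step}
|G_{l''}b(x+y)-G_{l'}b(x)|\lesssim1.
\end{equation}
Put $k^\beta_j=k^\beta+j\one$ in the global case and $k^\beta_j=\min(k^\beta+j\one,0)$ in the local case. The vectors $l^j:=\max_\beta Ak_j^\beta$ are admissible, $l^0=l$, and $l^j\le l^{j+1}\le l^j+d\one$. By \eqref{eq:step} we can pass from $l$ to $l^j$ at the point $x$, translate by $y\in CE_{l^j}$, and return to $l$, at a total cost $O(1+j)$. It remains to check that $S_j\subset CE_{l^j}$.

In the global case this is clear from $l^j\ge l+j\one$. In the local case $l^j\ge\min(l+j\one,0)$. Write $y\in S_j$ as $\sum_\alpha y_\alpha e^{l_\alpha+j}v_\alpha$ with $|y_\alpha|\le1$. The terms with $l_\alpha+j\le0$ have a bounded sum, which lies in $CE_{l^j}$. Since $y\in E_0$, the sum of the other terms is also bounded. It can therefore be rewritten as a combination of the same vectors $v_\alpha$ with bounded coefficients, and so it lies in $CE_{l^j}$ as well.
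\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Assume \eqref{eq:form} and fix $k\in D$. We first isolate a positive piece of the kernel. Choose $\varepsilon>0$ with $\omega=1$ on $[-3\varepsilon,3\varepsilon]$, put $r_i=\varepsilon e^{k_i}$, and fix a non-zero $0\le\rho\in C_c^\infty((0,1)^N)$. Write $x'=(x_1,\dots,x_N)$, and divide by $r$ coordinatewise. For $z\in\R^N$ let
\[
f_z(x)=f(x)\rho\Big(\frac{x'-z}r\Big),\qquad g_z(x)=g(x)\rho\Big(\frac{x'-z}r-2\cdot\one\Big).
\]
Only $t_i\in(r_i,3r_i)$ contribute to the form in \eqref{eq:form} for the pair $f_z,g_z$, which thus equals
\[
\iint\big(b(x)-b(x-\Gamma(t))\big)f_z(x-\Gamma(t))g_z(x)\frac{\ud t}{t_1\cdots t_N}\ud x.
\]
Integrate in $z$. This replaces $f_z,g_z$ by $f,g$ and inserts the factor
$r_1\cdots r_N\int\rho(s)\rho(s+t/r-2\cdot\one)\ud s$. By H\"older's inequality,
$\int\|f_z\|_p\|g_z\|_{p'}\ud z\lesssim r_1\cdots r_N\|f\|_p\|g\|_{p'}$. We conclude that
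\[
\|[b,\mu*{}]\|_{L^p\to L^p}\lesssim\mathcal N,\qquad
\int f\ud\mu:=\int f\big(\Gamma(e^{k_1}t_1,\dots,e^{k_N}t_N)\big)a(t)\ud t,
\]
where $a\in C_c^\infty$ is a probability density independent of $k$.

Make the linear change of variables that takes $B_k$ to the unit ball. It does not affect operator norms. Now $\mu$ is supported in $B(0,C)$, and $|\widehat\mu(\eta)|\lesssim(1+|\eta|)^{-1/d}$ by \eqref{eq:vdc}. So the $d(2n+2)$-fold convolution power $h$ of $\mu$ is a probability density supported in $B(0,C)$, with $\|h\|_{C^{n+1}}\lesssim1$. By the Leibniz rule for commutators, $\|[b,h*{}]\|_{L^p\to L^p}\lesssim\mathcal N$.

There is a ball $B(z_0,4\varrho)$, with $c\le\varrho\le1$, on which $h\ge c$. Let $\vartheta$ be a standard bump supported in this ball and equal to $1$ on $B(z_0,2\varrho)$. Then $\|\vartheta/h\|_{C^{n+1}}\lesssim1$, and therefore
\[
\vartheta(x)=\int e^{i\xi\cdot x}h(x)\sigma(\xi)\ud\xi,\qquad\|\sigma\|_1\lesssim1.
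\]
Modulations commute with $b$, so $\|[b,\vartheta*{}]\|_{L^p\to L^p}\lesssim\mathcal N$.

Given $x_0$, take $f\in C_c^\infty(B(x_0-z_0,\varrho))$ with $\int f=1$ and $\|f\|_p\lesssim1$. For $x\in B(x_0,\varrho)$ we have $[b,\vartheta*{}]f(x)=b(x)-\int bf$. Thus the mean oscillation of $b$ is $O(\mathcal N)$ on every ball of radius $\varrho$, and by chaining on every ball of radius $1$. These are the translates of $B_k$.
\end{proof}

\section{Models for a bounded multiplier}

Throughout this section we assume that $m\in L^\infty$. The integral \eqref{eq:Ml} extends over about $|l|^N$ scales. The next proposition says that, to accuracy $e^{-cJ}$, about $J^N$ scales are enough.

\begin{prop}\label{prop:model}
Let $I$ and $\chi$ be as in Lemma \ref{lem:decay}. The set of $I$-saturated vectors is a finite union of cones $\mathcal C$, each with a basis $\{v_\beta:\beta\in\mathcal B\}$ of $\R^n$, such that the following holds. For $l\in\mathcal C$ write
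\[
M_l(\xi)=F_l(\eta),\qquad\eta:=(e^{l_\beta}v_\beta\cdot\xi)_{\beta\in\mathcal B}.
\]
For every integer $J\ge0$ there is a function $F_{l,J}=\widehat\nu\,\chi_*$ with these properties:
\begin{enumerate}
\item $\|F_l-F_{l,J}\|_\infty\lesssim e^{-cJ}$;
\item $\nu$ is a measure of total variation $O((1+J)^N)$ supported in $B(0,e^{C(1+J)})$, and $\chi_*$ lies in a fixed bounded subset of the Schwartz class;
\item for fixed $J$, only $O((1+J)^{|\Lambda|})$ different functions $F_{l,J}$ occur for $l\in\mathcal C\cap\Z^\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1. The cones.} Consider the volume
\[
V(z,R):=|\{k\in D_R:Ak\le z\}|,\qquad z\in\R^\Lambda,\ R\ge0.
\]
The inequalities defining this polytope have fixed integer normals. A candidate vertex, obtained by turning $N$ independent inequalities into equations, is a linear function of $(z,R)$. Substituting all candidates into all inequalities gives a finite set of rational linear forms $\varpi(z,R)$. Take a line segment of parameters on which every $\varpi$ is always positive, always zero or always negative. Along it the same candidates are vertices, and they lie on the same faces. A fixed triangulation then shows that $V$ is a polynomial of degree at most $N$ on the segment.

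By Lemma \ref{lem:sat} we can divide the $I$-saturated vectors into finitely many simplicial cones
\[
\mathcal C=\Big\{\sum_ia_i\bg_i:a_i\ge0\Big\},\qquad\bg_i\in\Z^\Lambda\text{ linearly independent},
\]
on each of which the functions
\[
l_\alpha,\qquad l_\alpha-l_\beta,\qquad\widetilde\varpi(l):=\varpi(l,8d|l|_1)
\]
are linear and either non-negative or non-positive. Fix such a cone.

\emph{Step 2. The coordinates.} Order $\Lambda$ so that $l_\alpha$ is non-increasing in $\alpha$ for all $l\in\mathcal C$, and select the basis greedily in this order. Then $v_\alpha=\sum_{\beta\in\mathcal B}c_{\alpha\beta}v_\beta$, where $c_{\alpha\beta}\ne0$ only if $l_\alpha\le l_\beta$ on $\mathcal C$. Consequently
\[
u_l(\xi)=L_l\eta,\qquad(L_l)_{\alpha\beta}=c_{\alpha\beta}e^{l_\alpha-l_\beta}.
\]
The matrices $L_l$ are bounded, and their rows indexed by $\mathcal B$ form the identity. We have
\[
F_l(\eta)=\int_D\Psi(Ak-l,L_l\eta)\ud k,\qquad\|F_l\|_\infty\le\|m\|_\infty\|\chi\|_\infty.
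\]

\emph{Step 3. Behaviour along a ray.} Let $l\in\mathcal C$, and let $\bg\ne0$ be the sum of some of the $\bg_i$. We claim that
\begin{equation}\label{eq:ray}
\|F_{l+(s+1)\bg}-F_{l+s\bg}\|_\infty\lesssim\epsilon(s):=(1+|l|+s)^Ne^{-cs},\qquad s\ge0.
\end{equation}
Fix $\eta$ and put $h(s)=F_{l+s\bg}(\eta)$. We first show that on $[s,s+N+1]$ the function $h$ is within $O(\epsilon(s))$ of a polynomial of degree at most $N$. As $h$ is bounded, we may assume that $s\ge1$.

Let $s'\in[s,s+N+1]$, $l'=l+s'\bg$, $R'=8d|l'|_1$ and $y=Ak-l'$. Put $K=\lambda s$, where $\lambda\le1/2$ is a small constant. Note that $R'\ge s$ and $|D_{R'}|\lesssim(1+|l|+s)^N$. We make four changes in the integral for $h(s')$, each with an error $O(\epsilon(s))$.
\begin{enumerate}
\item[(a)] Restrict the integration to $k\in D_{R'}$ and $y\le K\one$. This is allowed by \eqref{eq:dec2} and \eqref{eq:dec1}.
\item[(b)] Replace $L_{l'}$ by $L:=\lim_{r\to\infty}L_{l+r\bg}$. Each entry is constant or decays exponentially along the ray, so $|L_{l'}\eta-L\eta|\lesssim e^{-s}|\eta|$. Also $|\nabla_u\Psi(y,u)|\lesssim e^K(1+|u|)^{-1}$, and $|u|\ge|\eta|$ between $L_{l'}\eta$ and $L\eta$. The integrand changes by $O(e^{K-s})$.
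\item[(c)] Replace $y$ by $\max(y,-K\one)$ in $\Psi$. Since $\Phi$ is Lipschitz, the integrand changes by $O(e^{-K})$.
\item[(d)] Approximate the continuous function $\Psi(\cdot,L\eta)$ on $[-K,K]^\Lambda$, to within $e^{-K}$, by a step function on a grid.
\end{enumerate}
The integrand is now a finite sum $\sum_zc_z1_{\{y\le z\}}$, where $z\in[-K,K]^\Lambda$ and neither the points $z$ nor the coefficients $c_z$ depend on $s'$. Hence
\[
h(s')=\sum_zc_zV(l+s'\bg+z,R')+O(\epsilon(s)).
\]
Here $R'$ is affine in $s'$, and for each form $\varpi$
\[
\varpi(l+s'\bg+z,R')=\widetilde\varpi(l)+s'\widetilde\varpi(\bg)+\varpi(z,0).
\]
If $\widetilde\varpi(\bg)=0$, this does not depend on $s'$. Otherwise the first two terms do not have opposite signs, and $|\varpi(z,0)|\le C\lambda s<s'|\widetilde\varpi(\bg)|$ if $\lambda$ is small. In both cases the sign is constant. By Step 1 the sum over $z$ is a polynomial in $s'$ of degree at most $N$.

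With $\Delta h(s)=h(s+1)-h(s)$, we have proved that $|\Delta^{N+1}h|\lesssim\epsilon$. Suppose that $|\Delta^{j+1}h|\lesssim\epsilon$ for some $j\ge1$. Then $\Delta^jh(s+i)$ converges as the integer $i$ tends to infinity. The limit is zero, because $h$ is bounded. Therefore
$|\Delta^jh(s)|\lesssim\sum_{i\ge0}\epsilon(s+i)\lesssim\epsilon(s)$. Descending to $j=1$ proves \eqref{eq:ray}.

\emph{Step 4. The models.} For $l=\sum a_i\bg_i$ put
\[
l^{[J]}:=l-\sum_i\max(\lfloor a_i\rfloor-J,0)\,\bg_i\in\mathcal C.
\]
Then $|l^{[J]}|\lesssim1+J$, and $l^{[J]}=l$ for large $J$. Let $\bg$ be the sum of the $\bg_i$ with $\lfloor a_i\rfloor>J$. We have $l^{[J+1]}=l^{[J]}+\bg$ and $l^{[J]}-J\bg\in\mathcal C$. Apply \eqref{eq:ray} to the ray starting at $l^{[J]}-J\bg$, with $s=J$, and sum over $J$. This gives $\|F_l-F_{l^{[J]}}\|_\infty\lesssim e^{-cJ}$. With $C_1$ large, define
\[
F_{l,J}(\eta):=\int_{D_{C_1(1+J)}}\Psi(Ak-l^{[J]},L_{l^{[J]}}\eta)\ud k.
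\]
Now (1) follows from \eqref{eq:dec2}. Property (2), with $\chi_*(\eta)=\chi(L_{l^{[J]}}\eta)$, follows from the definition of $\Phi$, since $|Ak-l^{[J]}|\lesssim1+J$. Finally $F_{l,J}$ depends only on $l^{[J]}$ and $J$, and $l^{[J]}$ is an integer vector if $l$ is. This gives (3).
\end{proof}

By (1) and (2), $|F_l(\eta)-F_l(\eta')|\lesssim e^{-cJ}+e^{CJ}|\eta-\eta'|$ for all $J$. Optimizing in $J$, we find $\delta>0$ such that for all $I$-saturated $l$
\begin{equation}\label{eq:holder}
|M_l(\xi)-M_l(\xi')|\lesssim|u_l(\xi-\xi')|^\delta.
\end{equation}
The models also give the unweighted $L^p$ bounds that we need for interpolation.

\begin{prop}\label{prop:Lp}
If $m\in L^\infty$, then $H$ is bounded on $L^p$ for all $1<p<\infty$.
\end{prop}
\begin{proof}
Take a real $\rho\in C_c^\infty(\R\setminus\{0\})$ with $\sum_{j\in\Z}\rho(e^ju)^3=1$ for $u\ne0$. Let $I=\Lambda$, $\chi(u)=\prod_\alpha\rho(u_\alpha)$ and $Q_l=T[\chi\circ u_l]$. Then $H=\sum_{l\in\Z^\Lambda}Q_lT[M_l]Q_l$. The one-dimensional Hilbert space valued Littlewood--Paley inequality, applied in each direction $v_\alpha$ in turn, shows that $f\mapsto(Q_lf)_l$ is bounded from $L^q$ to $L^q(\ell^2)$ for $1<q<\infty$. It therefore suffices to bound $(f_l)\mapsto(T[M_l]f_l)$ on $L^p(\ell^2)$, with $l\in\mathcal C\cap\Z^\Lambda$ for one cone $\mathcal C$.

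Let $U_J$ be the operator obtained by replacing each $F_l$ with $F_{l,J}$. On $L^2(\ell^2)$ the $U_J$ converge to our operator, and $\|U_{J+1}-U_J\|\lesssim e^{-cJ}$. By interpolation it is enough to prove that $\|U_J\|\lesssim(1+J)^C$ on $L^q(\ell^2)$ for every $1<q<\infty$.

We use the standard logarithmic bound for shifted averages. For $j\in\Z$ and $y\in\R$ let $\phi_{j,y}(x)=e^{-j}(1+(e^{-j}x-y)^2)^{-1}$. Then
\[
\sum_{j\in\Z}\int_{|x|>2|h|}|\phi_{j,y}(x-h)-\phi_{j,y}(x)|\ud x\lesssim\sum_{j\in\Z}\min\Big(1,\frac{|h|}{e^j},\frac{(2+|y|)e^j}{|h|}\Big)\lesssim\log(2+|y|).
\]
For any integers $j_l$, the map $(f_l)\mapsto(\phi_{j_l,y}*f_l)$ is bounded on $L^2(\R;\ell^2)$. By vector-valued Calder\'on--Zygmund theory its norm on $L^q(\R;\ell^2)$ is $O(\log(2+|y|))$.

By property (3) we may restrict to indices $l$ that share one model $\widehat\nu\,\chi_*$. In the coordinates $x=\sum_{\beta\in\mathcal B}x_\beta v_\beta$, the $l$th kernel of $U_J$ is dominated by
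\[
C\int\prod_{\beta\in\mathcal B}\phi_{l_\beta,y_\beta}(x_\beta)\ud|\nu|(y).
\]
Apply Minkowski's inequality and the one-dimensional bound in each variable. By property (2) the norm is $O((1+J)^{N+n})$.
\end{proof}

\section{Weighted estimates and the upper bound}

We continue to assume that $m\in L^\infty$. Until the final proofs, $b$ is bounded, real and non-constant, with $\|b\|\le\theta$ for a small constant $\theta$. No estimate depends on $\|b\|_\infty$.

\subsection*{One frequency cell}
Choose a real even function $\varphi$ on $\R$ with $\widehat\varphi\in C_c^\infty$ and $\varphi(u)=1+u^2+O(u^4)$ at the origin. Put
\[
\varphi_1(u):=2\varphi(u)-\frac{\varphi'(u)}u,\qquad\phi(u):=e^{-u^2}\varphi(u),\qquad\psi(u):=-u\phi'(u)=u^2e^{-u^2}\varphi_1(u).
\]
Then $\varphi_1(0)=0$ and $\widehat{\varphi_1}\in C_c^\infty$. For $I\subset\Lambda$, let $M_{I,l}$ be the multiplier \eqref{eq:Ml} with
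$\chi(u)=\prod_{\alpha\in I}\varphi_1(u_\alpha)\prod_{\beta\notin I}\varphi(u_\beta)$.

\begin{lem}\label{lem:cell}
If $\theta$ is small and $l$ is admissible and $I$-saturated, then $T[M_{I,l}]$ is bounded on $L^2(e^{G_lb})$, uniformly in $b$ and $l$.
\end{lem}
\begin{proof}
Let $K$ be the kernel. Take $\rho\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put $\rho_j(x)=\rho(e^{-j}\Sigma_l^{-1/2}x)$. Write $K=\sum_{j\ge0}K_j$, where $K_0=K\rho_0$ and $K_j=K(\rho_j-\rho_{j-1})$ for $j\geq1$. By \eqref{eq:holder} and the boundedness of $M_{I,l}$, we have $\|\widehat{K_j}\|_\infty\lesssim e^{-\delta j}$.

The kernel $K_j$ is supported in $CS_j$, with $S_j$ from Lemma \ref{lem:bmo}. In the global case this is clear. In the local case $l\le0$, the kernel of $T[\chi\circ u_l]$ is supported in $CE_l\subset CE_0$, and that of $H$ is supported in $CE_0$.

Tile $\R^n$ by translates $Q$ of a parallelepiped comparable to the symmetric convex body $S_j$. The functions $K_j*(f1_Q)$ are supported in the boundedly overlapping sets $Q+CS_j$. By \eqref{eq:slow}, the weight $e^{G_lb}$ varies by a factor of at most $e^{C\theta(1+j)}$ on each of them. So convolution with $K_j$ has norm $O(e^{-\delta j+C\theta j})$ on $L^2(e^{G_lb})$. This is summable if $\theta$ is small.
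\end{proof}

\subsection*{Energy along the heat flow}
Fix Schwartz functions $f$ and $g$. At a given $l$ write $X_\alpha=e^{l_\alpha}v_\alpha\cdot\nabla$ and $X^I=\prod_{\alpha\in I}X_\alpha$, and define
\[
\mathcal E_I(l):=\int|X^IG_lf|^2\,(G_le^{-2b})^{-1/2}+\int|X^IG_lg|^2\,(G_le^{2b})^{-1/2}.
\]

\begin{lem}\label{lem:energy}
For all $l\in\R^\Lambda$ and $\beta\notin I$,
\[
\frac{\partial\mathcal E_I}{\partial l_\beta}(l)\le-\frac23\,\mathcal E_{I\cup\{\beta\}}(l),\qquad
\mathcal E_\emptyset(l)\le\int|f|^2e^b+\int|g|^2e^{-b}.
\]
\end{lem}
\begin{proof}
By symmetry we consider only the terms with $f$. Let $\mathbf B(F,\tau)=|F|^2\tau^{-1/2}$ on $\C\times(0,\infty)$. Its second derivative in the direction $(F',\tau')$ is
\[
\tau^{-1/2}\Big(2|F'|^2-2\operatorname{Re}(\overline FF')\frac{\tau'}\tau+\frac34|F|^2\frac{\tau'^2}{\tau^2}\Big)\ge\frac23\,\tau^{-1/2}|F'|^2.
\]
In particular $\mathbf B$ is convex. So $\mathbf B(G_lf,G_le^{-2b})\le G_l(|f|^2e^b)$, which gives the second claim.

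Now let $F=X^IG_lf$ and $\tau=G_le^{-2b}$. Since $\beta\notin I$, both functions solve the heat equation $\partial_{l_\beta}U=X_\beta^2U$. By the chain rule,
\[
\partial_{l_\beta}[\mathbf B(F,\tau)]\le X_\beta^2[\mathbf B(F,\tau)]-\tfrac23\,\tau^{-1/2}|X_\beta F|^2.
\]
Here $F$ is a Schwartz function, and $\tau$ is bounded above and below and has bounded derivatives. Integration in $x$ gives the first claim.
\end{proof}

The following proposition is the main step. Define
\[
\Theta_I(l):=(2\pi)^{-n}\int m(\xi)\prod_{\alpha\in I}\psi(u_l(\xi)_\alpha)\prod_{\beta\notin I}\phi(u_l(\xi)_\beta)\,\widehat f(\xi)\overline{\widehat g(\xi)}\ud\xi.
\]

\begin{prop}\label{prop:flow}
If $\theta$ is small, then $|\Theta_I(l)|\lesssim\mathcal E_I(l)$ for every $I\subset\Lambda$ and every admissible $l$.
\end{prop}
\begin{proof}
Suppose first that $l$ is also $I$-saturated. By the factorizations of $\phi$ and $\psi$,
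\[
\Theta_I(l)=\int T[M_{I,l}](X^IG_lf)\,\overline{X^IG_lg}.
\]
By \eqref{eq:exp} we have $G_le^{\mp2b}\lesssim e^{\mp2G_lb}$, that is, $e^{\pm G_lb}\lesssim(G_le^{\mp2b})^{-1/2}$. Lemma \ref{lem:cell} now gives
\begin{equation}\label{eq:final}
|\Theta_I(l)|\lesssim\|X^IG_lf\|_{L^2(e^{G_lb})}\|X^IG_lg\|_{L^2(e^{-G_lb})}\lesssim\mathcal E_I(l).
\end{equation}
This settles the case $I=\Lambda$, and we proceed by downward induction on $|I|$.

Let $l$ be admissible. For $s\ge0$ and $\beta\in\Lambda$ put
\[
l(s)_\beta:=\max\big\{k\cdot\beta:\ k\in D,\ \ k\cdot\alpha\le l_\alpha\ (\alpha\in I),\ \ k\cdot\alpha\le l_\alpha+s\ (\alpha\notin I)\big\}.
\]
These linear programs are feasible and bounded, so the maxima are attained. Every feasible $k$ satisfies $Ak\le l(s)$, and hence $l(s)$ is admissible. Since $l$ is admissible, $l\le l(s)\le l+s\one$, and $l(s)_\alpha=l_\alpha$ for $\alpha\in I$. Each coordinate is non-decreasing and concave in $s$, and thus Lipschitz. Its limit is
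\[
l(\infty)_\beta=\sup\{k\cdot\beta:\ k\in D,\ \ k\cdot\alpha\le l_\alpha\ (\alpha\in I)\}.
\]

For $\beta\notin I$ we have $\partial_{l_\beta}\Theta_I=-\Theta_{I\cup\{\beta\}}$. Therefore, for every $S>0$,
\[
\Theta_I(l)=\Theta_I(l(S))+\sum_{\beta\notin I}\int_0^S\Theta_{I\cup\{\beta\}}(l(s))\,l'(s)_\beta\ud s.
\]
By the induction hypothesis and Lemma \ref{lem:energy}, the sum is at most a constant times
\[
\sum_{\beta\notin I}\int_0^S\mathcal E_{I\cup\{\beta\}}(l(s))\,l'(s)_\beta\ud s\le-\frac32\int_0^S\frac{\mathrm d}{\mathrm ds}\mathcal E_I(l(s))\ud s\le\frac32\,\mathcal E_I(l).
\]
It remains to let $S\to\infty$ in the first term. If $l(\infty)_\beta=\infty$ for some $\beta$, then $\beta\notin I$ and $\phi(u_{l(S)}(\xi)_\beta)\to0$ for almost every $\xi$. Thus $\Theta_I(l(S))\to0$ by dominated convergence. Otherwise the suprema defining $l(\infty)$ are attained, and $l(\infty)$ is admissible and $I$-saturated. By \eqref{eq:final} and Lemma \ref{lem:energy},
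\[
\lim_{S\to\infty}|\Theta_I(l(S))|=|\Theta_I(l(\infty))|\lesssim\mathcal E_I(l(\infty))\le\mathcal E_I(l).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Constant $b$ is covered by Proposition \ref{prop:Lp}. Let $b$ be bounded and non-constant, with small norm. The vectors $l=-sA\one$, $s\ge0$, are admissible, and $\Theta_\emptyset(l)\to\int Hf\,\overline g$ as $s\to\infty$. Proposition \ref{prop:flow} and Lemma \ref{lem:energy} give
\[
\Big|\int Hf\,\overline g\Big|\lesssim\int|f|^2e^b+\int|g|^2e^{-b}.
\]
By homogeneity and duality, $H$ is bounded on $L^2(e^b)$, which is the case $p=2$.

For $p\ne2$ write $1/p=\vartheta/2+(1-\vartheta)/q$ with $0<\vartheta<1$ and $1<q<\infty$. Interpolation with change of measure \cite{SW} between $L^2(e^b)$ and $L^q$, using Proposition \ref{prop:Lp}, gives boundedness on $L^p(e^{p\vartheta b/2})$. This proves the theorem for bounded $b$.

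In general, the truncations $b_j=\max(\min(b,j),-j)$ satisfy $\|b_j\|\le2\|b\|$ and $e^{b_j}\le1+e^b$. Halve $\theta$ and let $j\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
For (2) only the upper bound remains. We may assume that $b$ is real and $0<\|b\|<\infty$. We may also assume that $b$ is bounded, since the left side of \eqref{eq:form} is continuous under the convergence $b_j\to b$ in $L^1_{\mathrm{loc}}$. We use the Cauchy integral argument of \cite{CRW}. The function $z\mapsto e^{zb}He^{-zb}$ is entire with values in the bounded operators on $L^p$, and its derivative at $0$ is $[b,H]$. By Theorem \ref{thm:weight} its norm is $O(1)$ on the circle $|z|=\theta/(p\|b\|)$. Cauchy's estimate gives $\|[b,H]\|_{L^p\to L^p}\lesssim\|b\|$.

For (3), suppose that $[b,H]$ is bounded on $L^p$ for every $b\in L^\infty$. By the uniform boundedness principle applied to \eqref{eq:form}, we have $\|[b,H]\|_{L^p\to L^p}\le C\|b\|_\infty$. For $b(x)=e^{ia\cdot x}$,
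\[
e^{-ia\cdot x}[b,H]=T[m-m(\cdot+a)].
\]
Multipliers of $L^p$ are bounded functions, so $\|m-m(\cdot+a)\|_\infty\le C$ for all $a\in\R^n$. By Fubini's theorem $m\in L^\infty$, and hence $H$ is bounded on $L^2$.
\end{proof}

\end{document}
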